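\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\PiP}{\ensuremath{\Pi_2^{\mathrm P}}}
\newcommand{\nmax}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\source}{source}
\DeclareMathOperator{\target}{target}

\title[The Window Theorem for Commutative Grammars]{A Pigeonhole Proof of the Window Theorem for Commutative Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kopczy\'nski proved that, over a fixed alphabet, equivalence of commutative
context-free grammars is in \PiP\ and membership for commutative regular grammars
is in P, even if terminals can be produced in negative quantities. We give a short,
self-contained proof of both results. The main step is the window theorem, by which
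two inequivalent grammars differ on a vector of single exponential magnitude. We
replace the polyhedral geometry in its proof by rounding and one application of the
pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $\Sigma$. The \emph{Parikh image} of a word over $\Sigma$ is
the vector in $\bbN^\Sigma$ which counts its letters. For a context-free grammar $G$,
write $\Psi(G)$ for the set of Parikh images of the words it generates. This set is
semilinear \cite{Par66}. It does not depend on the order of symbols within the rules,
so $G$ may be viewed as a \emph{commutative grammar}. As in \cite{Kop15}, we also let
rules produce negative quantities of terminals, so that $\Psi(G)\subseteq\bbZ^\Sigma$.

We are concerned with the following questions about given grammars:
\begin{itemize}
\item Membership: does a vector $v$, written in binary, lie in $\Psi(G)$?
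\item Universality: is $\Psi(G)$ equal to $\bbN^\Sigma$ (or to $\bbZ^\Sigma$)?
\item Inclusion: is $\Psi(G_1)$ contained in $\Psi(G_2)$?
\item Equivalence: are $\Psi(G_1)$ and $\Psi(G_2)$ equal?
\item Disjointness: is $\Psi(G_1)\cap\Psi(G_2)$ empty?
\end{itemize}

Huynh showed that equivalence is \PiP-complete for one letter \cite{Huy84}. When the
alphabet is part of the input, it is coNEXP-complete \cite{Huy85,HH16}. Fixed alphabets
were settled by Kopczy\'nski and To \cite{KT10,To10,Kop15}. We reprove the two main
results of \cite{Kop15}, with negative quantities allowed:
\begin{itemize}
\item For every fixed $\Sigma$, membership for regular grammars is in P
(Theorem~\ref{thm:memberreg}).
\item For every fixed $\Sigma$, inclusion and equivalence for context-free grammars
are in \PiP\ (Theorem~\ref{thm:inclcf}).
\end{itemize}

The second result is the harder one. Its proof starts by writing $\Psi(G)$ as a union
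of polynomially many \emph{bundles}. A bundle consists of the vectors obtained from a
finite set of bases by repeatedly adding vectors from a finite set of periods. One then
has to turn a large vector $v$ into a small one which lies in the same bundles. The
difficulty is that a single bundle may have exponentially many periods, and that
non-membership has to be preserved along with membership.

We handle this with one observation. Subtracting a short vector $t$ from $v$ can affect
only the bundles which come near $v$. If $t$ is a sum of periods of such a bundle, then
the subtraction cannot lead into the bundle from outside. If $v$ is in the bundle and
these periods are taken from a representation of $v$, it cannot lead out of it either.
The pigeonhole principle gives one $t$ which works for all the nearby bundles, and the
bound on its length does not depend on what we call near.

\subsection{Related papers}

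The proof of the window theorem in \cite[Section 3]{Kop15} cuts the space into regions
by hyperplanes. It bounds the vertices and rays of every region, shows that within a
region each bundle agrees with one whose periods are linearly independent, and then
moves along rays by a common multiple of determinants. Lemma~\ref{lem:window} below
replaces all of this. Its conclusion is modelled on that of \cite[Lemma 3.5]{Kop15},
but it applies to arbitrary bundles. In particular, the grammars of
\cite[Section 4]{Kop15}, which need exponentially many bundles with independent periods,
require no special treatment.

The closest later work is that of Chistikov and Haase \cite{CH16}, who bound the
generators of differences of semilinear sets by means of convex polyhedra and
triangulations. Beier, Holzer and Kutrib \cite{BHK17} obtain bounds for complements from
the classical closure proofs. These papers describe the whole resulting set, which we do
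not attempt. We only find one small element of it, and this needs neither polyhedra nor
bounds for integer programs. Huynh \cite{Huy86} bounds the smallest counterexample to
inclusion for explicitly listed semilinear sets. For a grammar such a list can be
exponentially long, so his bound does not give the window theorem directly.

Several ingredients are borrowed.
\begin{itemize}
\item The decomposition in Theorem~\ref{thm:decomp} and the algorithms derived from it
follow \cite{Kop15}; see also \cite{To10} for the regular case. Cutting cycles out of
derivation trees goes back to Parikh \cite{Par66}.
\item Lemma~\ref{lem:lex} uses the counting argument of Eisenbrand and Shmonin
\cite{ES06}, applied to a lexicographically least solution as in \cite{RW24}. Part (b)
is their bound, and part (a) is a form of \cite[Lemma 2.6]{Kop15}.
\item The pigeonhole step in Lemma~\ref{lem:window} is a variant of Dirichlet's proof
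of simultaneous approximation. Eisenbrand and Weismantel \cite{EW20} similarly keep
partial sums close to a segment and look for a repetition. They use the Steinitz lemma
where rounding is enough for us.
\item Membership for context-free grammars is known to be in NP \cite{Huy83,Esp97}.
We include a short proof.
\end{itemize}
The contribution of this paper is the direct proof of Lemma~\ref{lem:window}. None of
the results cited above is used without proof.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and decomposes $\Psi(G)$ into bundles.
Section~\ref{sec:window} proves the window theorem. Its main lemma needs only the
definitions of Subsection~\ref{sub:vectors}, and a reader who knows \cite{Kop15} can go
straight to it. Section~\ref{sec:complexity} derives the complexity bounds, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

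\subsection{Vectors and semilinear sets}\label{sub:vectors}

Throughout, $A=|\Sigma|\geq1$, and $[a..b]$ is the set of integers from $a$ to $b$. For
a vector $v$ we put $|v|=\sum_a|v_a|$ and $\nmax v=\max_a|v_a|$. Vectors are compared
coordinatewise, and multisets over $X$ are identified with elements of $\bbN^X$. For a
finite $P\subseteq\bbZ^\Sigma$, let
\[ P^\oplus=\Big\{\sum_{p\in P}n_p\,p \;:\; n\in\bbN^P\Big\}. \]
A \textbf{bundle} is a set $W+P^\oplus=\{w+u: w\in W,\ u\in P^\oplus\}$, given by finite
sets $W,P\subseteq\bbZ^\Sigma$ of \textbf{bases} and \textbf{periods}. The periods need
not be linearly independent. For positive integers $B$ and $Y$, the bundle is
\textbf{bounded by $(B,Y)$} if $W\subseteq[-B..B]^\Sigma$ and
$P\subseteq[-Y..Y]^\Sigma$. A set is \textbf{semilinear} if it is a finite union of
bundles.

\begin{lemma}\label{lem:lex}
Let $Y\geq1$, $P\subseteq[-Y..Y]^\Sigma$ and $H=(2(A+1)Y)^A$. Every $u\in P^\oplus$ has
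a representation $u=\sum_{p\in P}n_p\,p$ with $n\in\bbN^P$ such that:
\begin{itemize}
\item[(a)] the set $\{p: n_p\geq H\}$ is linearly independent;
\item[(b)] the number $s$ of non-zero coefficients satisfies $2^s\leq(2sY+1)^A$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $P$ and take the lexicographically least $n$ which represents $u$. The sums
$\sum_p x_p\,p$, for integer vectors $0\leq x\leq n$, are pairwise distinct. Indeed, if
$x\neq x'$ gave the same sum, then $n+(x-x')$ and $n-(x-x')$ would both lie in $\bbN^P$
and represent $u$, and one of them would precede $n$.

The vectors $x\leq n$ with entries in $\{0,1\}$ give $2^s$ distinct sums in
$[-sY..sY]^\Sigma$. This proves (b).

If (a) fails, then for some $r\in[0..A]$ there are $r+1$ periods with $n_p\geq H$ which
span a space of dimension $r$. Their combinations with coefficients in $[0..H]$ are
distinct and have maximum norm at most $(r+1)HY$. A suitable set of $r$ coordinates
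determines the vectors of this space, so
\[ (H+1)^{r+1}\leq\big(2(r+1)HY+1\big)^r\leq\big(2(A+1)Y\big)^r(H+1)^r\leq H(H+1)^r, \]
which is false.
\end{proof}

\subsection{Commutative grammars, runs, and cycles}

A \textbf{commutative grammar} $G=(\Sigma,Q,q_I,\delta)$ has a finite set $Q$ of
non-terminals, an initial non-terminal $q_I$, and a finite set
$\delta\subseteq Q\times\bbZ^\Sigma\times\bbN^Q$ of transitions. A transition $(q,a,t)$
has \textbf{source} $q$, \textbf{output} $a$ and \textbf{target} $t$. The grammar is in
\textbf{normal form} if always $|a|\leq1$ and $|t|\leq2$. It is \textbf{regular} if always
$|a|\leq1$ and $|t|\leq1$.

Every grammar can be put into normal form in polynomial time: express binary
multiplicities by doubling rules $X_{j+1}\to X_jX_j$, and split long rules using fresh
non-terminals. We assume normal form from now on, and write $N=|Q|$.

A \textbf{derivation tree from $q$} is a finite rooted tree labelled by transitions, in
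which the root has source $q$, and the sources of the children of each vertex form a
sub-multiset of the target of that vertex. The occurrences of non-terminals in targets
which are not matched by children are \textbf{free}. The output $\Psi(T)$ of a tree $T$
is the sum of the outputs of its vertices, and its support $\supp(T)$ is the set of their
sources. Its \textbf{size} is the number of vertices, and its \textbf{height} is the
largest number of vertices on a branch.
\begin{itemize}
\item A \textbf{run} is a derivation tree from $q_I$ with no free occurrence.
\item A \textbf{cycle from $q$} is a derivation tree from $q$ with exactly one free
occurrence, which is an occurrence of $q$.
\end{itemize}
The language $\Psi(G)$ is the set of outputs of runs. This is the usual definition by
derivations. We do not need the equivalent description by multisets of transitions which
is used in \cite{Esp97,Kop15}.

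If $T$ is a run and $C$ is a cycle from $q\in\supp(T)$, we can \textbf{insert} $C$ into
$T$. To do so, detach a subtree whose root has source $q$, put $C$ in its place, and
attach the subtree at the free occurrence of $C$. The result is a run with output
$\Psi(T)+\Psi(C)$ and support $\supp(T)\cup\supp(C)$. Its size is the sum of the two
sizes, and its height is at most the sum of the two heights.

Call a derivation tree \textbf{low} if its height is at most $N+1$. Put $Y=N+1$ if $G$
is regular, and $Y=2^{N+1}$ otherwise. A low tree has size at most $Y$, so its output
lies in $[-Y..Y]^\Sigma$. For $J\subseteq Q$, let $P_J$ be the set of outputs of low
cycles from elements of $J$.

\begin{lemma}\label{lem:cut}
For every run $T$ there is a run $T'$, of size at most $NY$ and height at most $N(N+1)$,
such that $\Psi(T)\in\Psi(T')+P_{\supp(T')}^\oplus$.
\end{lemma}

\begin{proof}
By induction on the size of $T$, we find a run $T'$ which satisfies the last condition,
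has the same support as $T$, and arises from a low run by inserting fewer than
$|\supp(T)|$ low cycles. The bounds on size and height then follow.

If $T$ is low, take $T'=T$. Otherwise, among the last $N+1$ vertices of a longest branch
there are two with the same source $q$, say $x$ above $y$. Replacing the subtree at $x$
by the subtree at $y$ gives a smaller run $T_0$ with $q\in\supp(T_0)$. The removed
vertices form a cycle $C$ from $q$, which is low because the branch was longest. Let
$T_0'$ be given by the induction hypothesis. If $\supp(T_0)=\supp(T)$, take $T'=T_0'$;
this works since $\Psi(C)\in P_{\supp(T')}$. Otherwise $|\supp(T_0)|<|\supp(T)|$, so one
more insertion is allowed, and we obtain $T'$ by inserting $C$ into $T_0'$.
\end{proof}

\subsection{Compact representation of a commutative language}

Let $H$ be as in Lemma~\ref{lem:lex}, and put $B=NY+(2Y+1)^AHY$. For $J\subseteq Q$, let
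$W_J$ be the set of outputs of those runs of size at most $B$ whose support contains $J$.
The bundle $W_J+P_J^\oplus$ is bounded by $(B,Y)$. For fixed $A$ we have $B=2^{O(N)}$,
and $B$ is polynomial in $N$ if $G$ is regular.

\begin{theorem}\label{thm:decomp}
Let $J$ range over the subsets of $Q$ with at most $A$ elements, and let $Z$ range over
the linearly independent subsets of $P_J$. Then
\[ \Psi(G)=\bigcup_J\big(W_J+P_J^\oplus\big)=\bigcup_J\bigcup_Z\big(W_J+Z^\oplus\big). \]
\end{theorem}

\begin{proof}
The third set is contained in the second, and inserting cycles shows that the second is
contained in the first.

Let $v\in\Psi(G)$. By Lemma~\ref{lem:cut}, $v=\Psi(T')+\sum_p n_p\,p$, where $T'$ is a
run of size at most $NY$ and $p$ ranges over $P_{\supp(T')}$. By Lemma~\ref{lem:lex}(a)
we may assume that $Z=\{p:n_p\geq H\}$ is linearly independent. Then $|Z|\leq A$, so
$Z\subseteq P_J$ for some $J\subseteq\supp(T')$ with $|J|\leq A$. For each of the at most
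$(2Y+1)^A$ periods $p\notin Z$, insert into $T'$ exactly $n_p<H$ low cycles with output
$p$. The resulting run has size at most $B$, its support contains $J$, and its output is
$v-\sum_{p\in Z}n_p\,p$. Hence $v\in W_J+Z^\oplus$.
\end{proof}

\section{Window Theorem for Commutative Grammars}\label{sec:window}

We now show that two grammars can be compared by looking only at a box of single
exponential size. The work is done by a lemma on bundles, in which the alphabet need not
be fixed.

The idea is to walk from $0$ towards a large vector $v$ in several ways at once. One walk
follows the segment from $0$ to $v$ through the integer grid. In addition, each bundle
which comes near $v$ supplies a walk whose steps are sums of its own periods. For a long
initial stretch all the walks stay close together, so their relative positions repeat.
Between two such moments, every walk advances by the same vector $t$. This is the vector
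we subtract from $v$.

\begin{lemma}\label{lem:window}
For $i\in[1..m]$, let $S_i=W_i+P_i^\oplus$ be a bundle bounded by $(B,Y)$ with
$|P_i|\leq s$. Put
\[ K=(2sY+5)^{Am},\qquad M=K(K+B). \]
Then for every $v\in\bbZ^\Sigma$ there is a $v_0\in[-M..M]^\Sigma$ such that, for all
$i$, we have $v\in S_i$ iff $v_0\in S_i$.
\end{lemma}

\begin{theorem}[Window theorem]\label{thm:window}
Let $G_1$ and $G_2$ be grammars in normal form over a fixed alphabet of size $A$, each
with at most $N$ non-terminals. There is a number $M=2^{O(N^{A+1})}$, computable in time
polynomial in $N$, such that every non-empty Boolean combination of $\Psi(G_1)$ and
$\Psi(G_2)$ meets $[-M..M]^\Sigma$. In particular, inclusion or disjointness of the two
languages holds iff it holds within $[-M..M]^\Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Theorem~\ref{thm:decomp}, each of the two languages is a union of at most $(N+1)^A$
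bundles bounded by $(B,Y)$, where $Y=2^{N+1}$ and $B=2^{O(N)}$. Apply
Lemma~\ref{lem:window} to all these bundles together, with $m\leq2(N+1)^A$ and
$s=(2Y+1)^A$. The vector $v_0$ lies in $\Psi(G_j)$ iff $v$ does, for $j=1,2$, and the
formula for $M$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Suppose that $L=\nmax v>M$. We will find $t\in\bbZ^\Sigma$ such that $|v-t|<|v|$ and
$v-t$ lies in the same bundles as $v$. The lemma then follows by induction on $|v|$.

Call an index $i$ \emph{near} if some $v_i\in S_i$ satisfies $\nmax{v_i-v}\leq K$. For
each near $i$ fix such a $v_i$, taking $v_i=v$ whenever $v\in S_i$, and write
\[ v_i=w_i+\sum_{p\in P_i}n_{i,p}\,p,\qquad w_i\in W_i,\quad n_{i,p}\in\bbN. \]
For $k\in[0..K]$, let $u(k)$ be the vector $\frac kLv$ with every coordinate rounded
towards zero, and for near $i$ let
\[ u_i(k)=\sum_{p\in P_i}\Big\lfloor\frac kL\,n_{i,p}\Big\rfloor\,p. \]
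In the maximum norm, $u(k)$ is within $1$ of $\frac kLv$, and $u_i(k)$ is within $sY$ of
$\frac kL(v_i-w_i)$. Therefore
\[ \nmax{u_i(k)-u(k)}\leq sY+1+\frac kL\nmax{v_i-w_i-v}
   \leq sY+1+\frac{K(K+B)}{L}\leq sY+2. \]
So the tuple of integer vectors $\big(u_i(k)-u(k)\big)_{i\text{ near}}$ takes at most
$(2sY+5)^{Am}=K$ values. There are $K+1$ choices of $k$, so two of them, $k<l$, give the
same tuple. Put $t=u(l)-u(k)$. For every near $i$ we then have
\begin{equation}\label{eq:t}
 t=u_i(l)-u_i(k)=\sum_{p\in P_i}x_{i,p}\,p,\qquad
 x_{i,p}=\Big\lfloor\frac lL\,n_{i,p}\Big\rfloor-\Big\lfloor\frac kL\,n_{i,p}\Big\rfloor,
\end{equation}
and $x_{i,p}\in[0..n_{i,p}]$ because $0\leq k<l\leq K\leq L$.

Each coordinate $t_a$ lies between $0$ and $\frac lLv_a$. This gives $\nmax t\leq K$ and
$|v-t|=|v|-|t|$. In a coordinate with $|v_a|=L$ we have $|t_a|=l-k>0$, so $|v-t|<|v|$.
It remains to compare $v$ with $v-t$, for any $i\in[1..m]$.
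\begin{itemize}
\item Suppose that $v\in S_i$. Then $i$ is near and $v_i=v$, so \eqref{eq:t} gives
\[ v-t=w_i+\sum_{p\in P_i}(n_{i,p}-x_{i,p})\,p\in S_i. \]
\item Suppose that $v-t\in S_i$. Then $i$ is near, since $\nmax t\leq K$. So
\eqref{eq:t} gives $t\in P_i^\oplus$, and hence $v=(v-t)+t\in S_i$.\qedhere
\end{itemize}
\end{proof}

\section{Complexity results}\label{sec:complexity}

We first treat membership, and then combine it with the window theorem.

\begin{theorem}\label{thm:memberreg}
For a fixed $\Sigma$, given a regular grammar $G$ and $v\in\bbZ^\Sigma$ in binary, one
can decide in polynomial time whether $v\in\Psi(G)$.
\end{theorem}

\begin{proof}
Here $Y\leq B$ are polynomial in $N$, and derivation trees are paths. Consider each of
the polynomially many $J\subseteq Q$ with $|J|\leq A$. The \emph{record} of a path
consists of the source of its root, its free non-terminal (if any), its output, and the
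intersection of its support with $J$. Paths of size at most $B$ have polynomially many
possible records, and the records for size $\ell+1$ are computed from those for size
$\ell$ by appending one transition in all possible ways. This yields $W_J$ and $P_J$ in
polynomial time.

There are polynomially many pairs consisting of a $w\in W_J$ and a linearly independent
$Z\subseteq P_J$, since $|Z|\leq A$. For each pair, the system
$v-w=\sum_{p\in Z}n_p\,p$ has at most one rational solution. We find it by Gaussian
elimination and test whether it lies in $\bbN^Z$. By Theorem~\ref{thm:decomp},
$v\in\Psi(G)$ iff one of these tests succeeds.
\end{proof}

\begin{theorem}\label{thm:membercf}
Membership for commutative grammars is in NP, even if $\Sigma$ is part of the input.
\end{theorem}

\begin{proof}
Describe a derivation tree of height $h$ by the multisets $R_1,\dots,R_h\in\bbN^\delta$
of transitions on its levels. Their entries are at most $2^h$. Write $\source(R)$ for the
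multiset of sources of $R$, and $\target(R)$ for the sum of its targets. Then $|R_1|=1$
and $\source(R_{j+1})\leq\target(R_j)$ for $j<h$. Conversely, any sequence satisfying
these conditions describes a derivation tree, built by attaching each level to the one
before. The sequence determines the source of the root, the output, the support, and the
multiset $\sum_{j\geq1}\target(R_j)-\sum_{j\geq2}\source(R_j)$ of free occurrences. Thus
runs and cycles of polynomial height have descriptions of polynomial length, which can be
checked in polynomial time.

A certificate for $v$ consists of descriptions of a run $T'$ and of cycles
$C_1,\dots,C_s$ from elements of $\supp(T')$, together with $n_1,\dots,n_s\in\bbN$ such
that $v=\Psi(T')+\sum_jn_j\Psi(C_j)$. If a certificate exists, inserting the cycles shows
that $v\in\Psi(G)$.

If $v\in\Psi(G)$, then Lemmas~\ref{lem:cut} and~\ref{lem:lex} give a certificate in which
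all heights are at most $N(N+1)$. By Lemma~\ref{lem:lex}(b), $s$ is polynomial in $A$ and
$N$. The coefficients below $H$ have polynomially many bits. By Lemma~\ref{lem:lex}(a),
the remaining ones form the unique solution of a linear system of polynomial size, so
they have polynomially many bits too.
\end{proof}

\begin{theorem}\label{thm:inclcf}
Over a fixed alphabet, inclusion, equivalence and universality for commutative grammars
are in \PiP, and disjointness is in coNP.
\end{theorem}

\begin{proof}
Take $M$ from Theorem~\ref{thm:window}. Vectors in $[-M..M]^\Sigma$ have polynomially
many bits. Inclusion holds iff for every such vector $v$, and every certificate of
$v\in\Psi(G_1)$, there exists a certificate of $v\in\Psi(G_2)$. By
Theorem~\ref{thm:membercf} it is enough to quantify over certificates of polynomial
length, so this is a \PiP\ condition.

Equivalence amounts to two inclusions. Universality is equivalence with a fixed regular
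grammar for $\bbN^\Sigma$ or $\bbZ^\Sigma$. Finally, the languages intersect iff some
$v\in[-M..M]^\Sigma$ has certificates for both grammars, which is an NP condition.
\end{proof}

\begin{theorem}\label{thm:inclreg}
Over a fixed alphabet, inclusion, equivalence and universality for regular grammars are
in coNP.
\end{theorem}

\begin{proof}
Guess a counterexample in the window of Theorem~\ref{thm:window}, and verify it by
Theorem~\ref{thm:memberreg}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The window theorem needs no geometric description of the languages involved. In
Lemma~\ref{lem:window} the number of bases plays no role, and the bit length of $M$
depends only logarithmically on the number of periods. This is why exponentially many of
each do no harm.

The lemma also covers explicitly listed semilinear sets in any dimension, with numbers
in binary. There $A$, $m$, $s$, $\log B$ and $\log Y$ are all bounded by the input length,
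so we recover the counterexamples of polynomial bit length from \cite{Huy86}. For
grammars, the assumption that $\Sigma$ is fixed is what keeps the number $2(N+1)^A$ of
bundles polynomial. By \cite{HH16}, it cannot be removed from the bound for equivalence
unless $\mathrm{coNEXP}=\PiP$.

\end{document}
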